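\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Om}{\mathcal O}
\newcommand{\Disc}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
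\newcommand{\q}{\mathfrak q}
\newcommand{\rb}{\bar\rho}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\title[Discriminants of elliptic curves of prime conductor]
{On the discriminant of elliptic curves of prime conductor over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over each of the nine imaginary quadratic fields of class number one, every elliptic curve of prime conductor is isogenous to a curve whose discriminant is a prime or the square of a prime. Cremona and Pacetti obtained this assuming modularity and a level-lowering conjecture; we assume neither. The new ingredient lowers a finite flat representation $E[\ell]$ with large image to level one. It holds over every imaginary quadratic field and for every $\ell\ge5$. Both $\ell$ and the bad primes may be split, inert or ramified, and the bad primes may divide $\ell$. We also obtain Szpiro's inequality for all but finitely many curves of prime conductor over any imaginary quadratic field of odd class number with no rational cusp form of level one.
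\end{abstract}

\maketitle

\section*{Introduction}

An elliptic curve $E/\Q$ of prime conductor is isogenous to a curve of prime discriminant. This theorem of Serre \cite{Se87} and Mestre--Oesterl\'e \cite{MO} is proved in the same way as Fermat's last theorem. If a prime $\ell$ divides the exponent of the discriminant and $E[\ell]$ is irreducible, then level lowering produces a cusp form of weight two and level one, and there is none.

Cremona and Pacetti \cite{CP} carried this argument over to the nine fields $K=\Q(\sqrt{-d})$ of class number one, and found that for five of them the exponent $2$ must also be allowed. Their theorem rests on two conjectures. The first, the modularity of $E$, has since been proved by Caraiani and Newton \cite{CN} in most cases and by OpenAI \cite{OAI} in general. The second is level lowering for Bianchi forms. The classical proofs do not apply to it, because they use the reduction of modular curves and a Bianchi manifold is not algebraic. Moreover the form of lower level is usually a torsion class, to which the usual theory of base change does not apply. There are results in its direction in \cite{CV}, and the introduction of \cite{CN} singles it out as the obstacle to Diophantine applications.

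Our main result, Theorem~\ref{main}, is the theorem of Cremona and Pacetti with no hypothesis. Its exponents are best possible. A level-lowering theorem for large or split primes would not suffice for it: we need every $\ell\ge5$, including $\ell=d$, and every conductor, including one that divides $\ell$. Theorem~\ref{lower} provides this over any imaginary quadratic field. It also gives a result on all semistable curves over the nine fields (Theorem~\ref{semistable}) and a finiteness theorem over fields of larger class number (Theorem~\ref{odd}). We do not prove the conjecture of \cite{CP} for arbitrary newforms and levels.

The strategy is as follows. Over a CM extension $F/K$ of degree $\ell^2$, the cohomology of $\GL_2$ lies in the boundary of a Shimura variety for $U(2,2)$. There $E[\ell]$ corresponds to a reducible four-dimensional representation $\bar r$. Cusp forms on $U(2,2)$ live in characteristic zero, so base change can be used to find one of minimal level with reduction $\bar r$. The main point is that such a cusp form forces the boundary cohomology to be non-zero. To see this we choose Taylor--Wiles primes for which the patched deformation ring of $\bar r$ has an explicit presentation. The boundary can then be computed as the local cohomology of the cuspidal part along the reducible locus. Finally Smith theory takes us from $F$ down to $K$.

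Several ideas are borrowed. The use of the boundary of $U(n,n)$, and of ordinary parts and the centre to shift degrees, comes from \cite{Sch,ACC,CN}. The cusp form of minimal level is found by the methods of Skinner--Wiles \cite{SW} and Khare--Wintenberger \cite{KW}. Our use of the congruence relation follows Nekov\'a\v r \cite{Nek}, and our use of Smith theory follows Treumann--Venkatesh \cite{TV}. That Eisenstein cohomology should be read on the stack of Galois representations is part of the picture in \cite{EGH}. Dotto and Thorne \cite{DT} also patch at a reducible representation, and patch the Galois group, but control the reducible locus by a different method. We use Mok's classification for unitary groups \cite{Mok}, whose last outstanding inputs are supplied by the preprints \cite{AGIKMS,HD}.

The first section recalls the facts on Bianchi forms that we need and states the level-lowering theorem. The second deduces the results on discriminants. The remaining sections prove the level-lowering theorem. Section~\ref{s:aux} fixes auxiliary data, Section~\ref{s:def} computes the deformation ring, and Section~\ref{s:coh} describes the cohomology of $U(2,2)$. The cusp form is constructed in Section~\ref{s:min}, the boundary is computed in Section~\ref{s:bdry}, and the descent to $K$ is in Section~\ref{s:smith}.

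\subsection*{Notation and terminology}
Throughout, $K$ is an imaginary quadratic field, $\ell\ge5$ is prime, and $\Disc(E)$ is the minimal discriminant ideal of $E$. We write $\Om$ for the integers of a sufficiently large finite extension of $\Q_\ell$, with uniformizer $\varpi$ and residue field $k$. Absolute Galois groups, decomposition groups and inertia groups are written $G_L$, $G_v$ and $I_v$, and $c$ is complex conjugation. Frobenius elements are geometric, and the cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. Other normalizations are those of \cite{ACC}.

\section{Bianchi modular forms and level lowering}

Let $Y_0(1)$ be the adelic locally symmetric space of level one for $\PGL_2/K$. Its isotropy groups have order prime to $\ell$. We recall two results.

\begin{thm}[{\cite[Theorem 1.1]{CP}}]\label{noforms}
If $K$ has class number one, then $H^1(Y_0(1),\F_\ell)=0$ for all $\ell\ge5$.
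\end{thm}

\begin{thm}\label{modular}
An elliptic curve $E/K$ is modular if $E[5]$ is irreducible \cite[Theorem 7.1]{CN}. In fact every elliptic curve over $K$ is modular \cite{OAI}.
\end{thm}

The following theorem replaces the level-lowering conjecture. It is proved in Sections \ref{s:aux}--\ref{s:smith}.

\begin{thm}\label{lower}
Let $K$ be any imaginary quadratic field, $\ell\ge5$ a prime, and $E/K$ a modular semistable elliptic curve such that $\Disc(E)$ is the $\ell$th power of an ideal. Assume that the projective image of $G_K$ on $E[\ell]$ is either not solvable or isomorphic to $S_4$. Then there is a non-zero class in $H^1(Y_0(1),\F_\ell)$ on which $T_\q$ acts as $a_\q(E)$ for almost all $\q$.
\end{thm}

We shall twice use an elementary fact about old forms. Here $S_w$ is the central Hecke operator.

\begin{lemma}\label{old}
Let $w\nmid\ell$ be a finite place, and consider a cohomology group for $\GL_2$ or $\PGL_2$, localized with respect to operators away from $w$. If it vanishes at level $\GL_2(\Om_w)$, then $U_w^2=S_w$ on it at Iwahori level. Hence the eigenvalues $U_w=\lambda$ and $Nw\cdot S_w=\lambda\lambda'$ can occur only if $\lambda'=Nw\cdot\lambda$.
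\end{lemma}

\begin{proof}
Trace followed by restriction is $1+U_w\omega^{-1}$, where $\omega$ is the Atkin--Lehner element. So $U_w=-\omega$, and $\omega^2=S_w$.
\end{proof}

\section{Elliptic curves of prime conductor}

\begin{thm}\label{main}
Let $K=\Q(\sqrt{-d})$ have class number one, and let $E/K$ be an elliptic curve of prime conductor $\p$. Then $E$ is isogenous over $K$ to a curve of discriminant $\p$ or $\p^2$. For $d=1,2,3,7$ it is isogenous to a curve of discriminant $\p$.
\end{thm}

The exponent $2$ is needed over each of the other five fields \cite[\S6]{CP}. The form of Szpiro's conjecture for prime power conductor that is derived from this statement in \cite[Corollary 2.4]{CP} thus also becomes unconditional. We first treat semistable curves in general.

\begin{thm}\label{semistable}
Let $K$ have class number one, and let $E/K$ be semistable with $\Disc(E)$ an $\ell$th power, where $\ell\ge5$. Then $E[\ell]$ is not absolutely irreducible, and $E$ or an $\ell$-isogenous curve has a $K$-rational point of order $\ell$.
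\end{thm}

\begin{proof}
The second assertion follows from the first by \cite[Theorem 2.5]{CP}. Suppose that $E[\ell]$ is absolutely irreducible. By Theorems \ref{noforms}--\ref{lower} and Dickson's classification, the projective image is dihedral or $A_4$, of order prime to $\ell$. It is unramified outside $\ell$. By \cite[\S\S1.10--1.12]{Se72}, its inertia groups above $\ell$ are cyclic of order $\ell\pm1$ if $\ell$ is unramified in $K$, and of order $(\ell\pm1)/2$ otherwise. (If $\ell$ ramifies, a Hasse invariant of valuation one would give wild ramification.)

Let $\ell$ be unramified. An element of order at least $4$ does not exist in $A_4$, and in a dihedral group it lies in the cyclic subgroup of index two. So $K$ would have an unramified quadratic extension, which is false.

Let $\ell$ be ramified. The largest tame abelian extension of $K$ unramified outside $\ell$ is $\Q(\zeta_\ell)$, of odd degree. This excludes dihedral groups. In the case of $A_4$, inertia surjects onto the cubic quotient, so it has order $3$ and $\ell=7$. Then $\Q(\zeta_7)$ has an unramified biquadratic extension, although its class number is one.
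\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The proof of \cite[Theorem 2.3]{CP}, together with \cite[Lemma 6.1]{CP}, derives the statement unconditionally from the following claim: if a curve $E$ has prime conductor $\p$ and a prime $\ell\ge5$ divides $v_\p(\Disc(E))$, then $E[\ell]$ is not absolutely irreducible. This claim is a case of Theorem~\ref{semistable}.
\end{proof}

Theorem~\ref{main} needs only the first part of Theorem~\ref{modular}. Indeed, by \cite[Theorem 2.5 and \S4]{CP}, a curve of prime conductor with $E[5]$ reducible is isogenous to the base change of $X_1(11)$.

Over other fields one has to allow for congruences with forms of level one.

\begin{thm}\label{odd}
Let $K$ have odd class number, and suppose that $H^1(Y_0(1),\mathbb C)$ contains no cuspidal eigenform with rational eigenvalues. Then only finitely many semistable curves $E/K$ have $\Disc(E)$ an $m$th power for some $m\ge7$. In particular $\Disc(E)$ divides $\p^6$ for all but finitely many curves $E/K$ whose conductor $\p$ is prime.
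\end{thm}

\begin{proof}
We first bound the primes $\ell\mid m$, so let $\ell$ be large. Suppose that $E[\ell]$ is absolutely reducible. Its two characters are unramified outside $\ell$, and evaluating them on the unit $-1$ shows that one is unramified everywhere. An isogenous curve then has a point of order $\ell$ over the Hilbert class field, contrary to Merel's theorem. Dihedral and $A_4$ images are excluded as above.

So Theorem~\ref{lower} applies. For large $\ell$ its eigenvalues lift to those of one of the finitely many cuspidal eigenforms $g$ of level one. For each $g$ fix a prime $\q$, unramified over $\Q$, with $a_\q(g)\notin\Z$. Comparing Galois representations, $a_\q(g)$ is congruent modulo a prime above $\ell$ to an integer of absolute value at most $N\q+1$. This bounds $\ell$.

Hence $m$ has a divisor $m'\ge7$ in a fixed finite set. The module $E[m']$ is unramified outside $m'$, so there are finitely many possibilities for it. The corresponding twists of $X(m')$ have genus at least two, and Faltings' theorem leaves finitely many $j$-invariants. Each has finitely many semistable twists.
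\end{proof}

\section{Auxiliary fields and a reducible representation}\label{s:aux}

From now on $K$, $E$ and $\ell$ are as in Theorem~\ref{lower}. Put $\rb=H^1(E_{\overline K},k)$. It has determinant $\epsilon^{-1}$ and is unramified outside $\ell$, and its dual is finite flat above $\ell$.

\begin{lemma}\label{group}
The representation $\ad^0\rb$ is absolutely irreducible on $G_{K(\zeta_\ell)}$. There is $\sigma_1\in G_K$ that acts by scalars on $\rb$ and $\rb^c$, with $\epsilon(\sigma_1)\ne1$ in $k$. There is $\sigma_2\in G_{K(\zeta_\ell)}$ whose eigenvalue ratios on $\rb$ and $\rb^c$ differ from $1$ and $\epsilon(\sigma_1)^{\pm1}$.
\end{lemma}

\begin{proof}
The projective image $H$ is $\mathrm{PSL}_2(\F_\ell)$, $\PGL_2(\F_\ell)$, $A_5$ or $S_4$. In each case $[H,H]$ is absolutely irreducible on $\ad^0$, has index at most two, and has order divisible by $6$. Also $N=[N,H]$ for each proper normal subgroup $N$. It follows that the joint image $H'\subset H\times H$ has abelianization killed by $2$. As $\epsilon$ has order at least $3$ modulo $\ell$, it does not factor through $H'$. This gives $\sigma_1$.

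Choose $r\in\{2,3\}$ so that the order of $\epsilon(\sigma_1)$ is not a power of $r$. A Sylow $r$-subgroup of $[H',H']$ is not the union of two proper subgroups, so it has an element that is non-trivial in both factors. This gives $\sigma_2$.
\end{proof}

\subsection{The fields}
Fix $N_0\ge4\ell$ with $\ell^{N_0}>\delta$, where $\delta$ is the constant of Proposition~\ref{lgc}, which depends only on $\ell$. A suitable power $\sigma_2^{\ell^e}$ acts on $\rb\times\rb^c$ as $\sigma_2$ does, and is trivial on any given finite Galois $\ell$-extension of $K(\zeta_\ell)$. So Chebotarev's theorem gives primes $q_1,q_2\equiv1\pmod{\ell^{N_0+1}}$, split in $K$ and of good reduction, whose Frobenius acts as $\sigma_2$. We may also require that $\ell$ is an $\ell$th power modulo both, and that each is an $\ell$th power modulo the other.

Let $F^+$ be the compositum of the fields of degree $\ell$ in $\Q(\zeta_{q_1})$ and $\Q(\zeta_{q_2})$, and put $F=KF^+$. Then $\ell$ splits completely in $F^+$.

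Let $T$ be the set of rational primes other than $\ell$ that lie below a bad prime of $E$. By \cite[Lemma 4.1.2]{CHT} there are totally real fields $F^+\subset F_1^+\subset F_2^+$, Galois and solvable over $\Q$, with the following properties, where $F_i=KF_i^+$.
\begin{enumerate}
\item The prime $\ell$ splits completely in $F_1^+$. The places of $F_1^+$ above $T$ split in $F_1$ and have norm $\equiv1\pmod\ell$.
\item Above $T$, the ramification indices of $F_2^+/F_1^+$ are divisible by $\ell$. Above $\ell$, the completion of $F_2^+$ is the field of degree $\ell$ in $\Q_\ell(\zeta_{\ell^2})$.
\item The groups $G_{F_2}$ and $G_K$ have the same image under $\rb\times\rb^c$.
\end{enumerate}
Below, $L$ is one of $F,F_1,F_2$, and $f=[L^+:\Q]$. Places of $L^+$ are written $v$ and places of $L$ are written $w$.

\subsection{The twist}
Let $p$ be a prime that is large in terms of all the choices so far; the one condition that is not evident appears in the proof of Proposition~\ref{boundary}. Choose a large prime $q_0\equiv1\pmod p$, split completely in $F_2$, whose Frobenius acts on $\rb\times\rb^c$ as $\sigma_1\sigma_2$, and modulo which none of $\ell,q_1,q_2$ is a $p$th power. Let $\psi$ be a character of $G_\Q$ of order $p$ and conductor $q_0$. Choose $\sigma_3$ that is trivial on $\rb\times\rb^c$ with $\psi(\sigma_3)\neq1$. We may take all the $\sigma_i$ in $G_{F_2}$, with $\psi(\sigma_1)=\psi(\sigma_2)=1$. Let $S$ consist of $\ell$, $q_0$, $T$ and the primes ramified in $F_2$.

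Put
\[
\rb_1=\rb\otimes\psi,\qquad \rb_2=\rb_1^{c,\vee}\otimes\epsilon^{-3},\qquad \bar r=\rb_1\oplus\rb_2 .
\]
The symmetric hyperbolic pairing extends $\bar r$ to a homomorphism from $G_\Q$ to the group $\mathcal G_4(k)$ of \cite[\S2.1]{CHT}, with multiplier $\epsilon^{-3}$. Its image commutes with $\diag(t,t,t^{-1},t^{-1})$. We measure \emph{weights} for this torus $\Gm$ in powers of $t^2$, so that
\[
\mathfrak{gl}_4=W_-\oplus W_0\oplus W_+
\]
has weights $-1,0,1$. Here $W_0$ is induced from $\ad\rb$, and $W_+=\Hom(\rb_2,\rb_1)$ is dual to $W_-$. Complex conjugation fixes a line in each of $W_\pm$.

A place $v$ prime to $\ell q_0$ and to $T$ is a \emph{Taylor--Wiles place} if it splits in $L$, $Nv\equiv1\pmod\ell$, $\psi(\Frob_v)\ne1$, and $\bar r(\Frob_v)$ has distinct eigenvalues. The places of $F^+$ above $q_1q_2$ are examples. At Taylor--Wiles places and above $q_0$, the representation $\bar r$ is a sum of four characters, no two of which have ratio $1$ or $\epsilon$. We order them so that the first two come from $\rb_1$, invariantly under $\Gal(L/K)$ where this makes sense. A set $Q$ of Taylor--Wiles places comes with exponents $N_v\ge0$ such that $\ell^{N_v}\mid Nv-1$, and with the group $\Delta_Q=\prod_{v\in Q}(\Z/\ell^{N_v})^4$.

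\section{Deformations of the reducible representation}\label{s:def}

Let $n=(n_v)_{v\mid\ell}$ be a \emph{non-constant} family of non-zero multiples of $\ell-1$. Put
\[
J=\{v:n_v>0\},\qquad j=\sum_{v\in J}[L_v^+:\Q_\ell],\qquad a=3f-4j,\qquad b=4j-f .
\]
Thus $a+b=2f$.

For $w\mid\ell$, let $R_w$ be the reduced $\Om$-flat quotient of the lifting ring of $\rb|_{G_w}$ whose points are crystalline with Hodge--Tate weights $\{0,1\}$, and are non-ordinary if $E$ is supersingular at $w$ and ordinary otherwise. It has dimension $5+[L_w:\Q_\ell]$ and is geometrically integral \cite[\S2.5]{Kis}, \cite{Imai}; note that $\epsilon$ is ramified modulo $\ell$ at $w$. So $R^{\rm loc}=\widehat\bigotimes_wR_w$ is a domain \cite[Lemma 3.3]{BLGHT}.

If $L=F$, then $R_w$ is formally smooth. Indeed the ramification index is at most $2<\ell-1$, so finite flat models are unique and $R_w$ classifies their Kisin modules \cite[\S\S2.1--2.2]{Kis}. The Frobenius of the Kisin module of $E[\ell]$ has cyclic cokernel. Hence that of any deformation has matrix $A\diag(1,E(u))A'$, with $A,A'$ invertible and $E(u)$ the Eisenstein polynomial, and such matrices lift.

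A lifting $r$ of $\bar r|_{G_{L^+}}$ with multiplier $\epsilon^{-3}$ is \emph{of type $(n,Q)$} if:
\begin{enumerate}
\item for $v\nmid\ell$ outside $Q$, reduction is injective on $r(I_v)$;
\item for $v\in Q$, its four inertial characters factor through $\Z/\ell^{N_v}$;
\item for $v\mid\ell$, a conjugate of $r|_{G_v}$ by a matrix $\equiv1$ lies in the parabolic subgroup corresponding to $W_0\oplus W_+$ if $v\notin J$, and to $W_0\oplus W_-$ if $v\in J$;
\item for $w\mid v\mid\ell$, if $\rho_{1,w}$ is the resulting graded piece that lifts $\rb_1$, then $\rho_{1,w}\otimes\psi^{-1}\epsilon^{n_v}$ is a point of $R_w$.
\end{enumerate}
Because of $\psi$, we have $H^0(G_v,W_\pm)=H^2(G_v,W_\pm)=0$ for $v\mid\ell$ and for $v\in Q$. So the filtration in (3) is unique, and the local problem at $v\mid\ell$ is formally smooth over the rings $R_w$.

We normalize liftings as follows. Make $r(\sigma_2\sigma_3)$ diagonal. Then choose three matrix coefficients that are non-zero for $\bar r$: one off the diagonal in each of $\rb_1$ and $\rb_2$, and one in $\bar r(c)$. Require these to be Teichm\"uller lifts. This leaves only conjugation by $\Gm$. Let $\widetilde R_Q$ represent normalized liftings of type $(n,Q)$. It is topologically graded by weights, and we let $R_Q$ be its part of weight zero.

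\begin{lemma}\label{gma}
The ring $R_Q$ is topologically generated by the traces of $G_L$. Its quotient by the reducibility ideal is the quotient of $\widetilde R_Q$ by all elements of non-zero weight, and classifies the liftings $\rho_1\oplus\rho_1^{c,\vee}\epsilon^{-3}$. Each $\overline\Q_\ell$-point of $R_Q$ comes from a lifting that is irreducible on $G_L$.
\end{lemma}

\begin{proof}
Let $R'$ be the closed subring generated by traces. The $R'$-span of $r(G_L)$ contains the diagonal idempotents. By the normalization it is a generalized matrix algebra \cite[\S1]{BC}, with diagonal blocks $\mathrm M_2(R')$ and off-diagonal entries of weights $\pm1$. These entries generate $\widetilde R_Q$, since restriction to $G_L$ is injective on $H^1$. The first two assertions follow.

A point of $R_Q$ lifts to $\widetilde R_Q$ after rescaling by $\Gm$. If the lifting had a constituent reducing to $\rb_1$, the determinant of that constituent would have Hodge--Tate weight $2n_v+1$ at all embeddings above $v$. This is impossible for an algebraic Hecke character, as $n$ is not constant.
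\end{proof}

A superscript $\square$ means that we adjoin a basis of each $\rho_{1,w}$. This adds \emph{framing variables} of weight zero, and makes $\widetilde R_Q^\square$ an $R^{\rm loc}$-algebra. Limits over $N$ are taken along a fixed non-principal ultrafilter, as in \cite[\S6.4]{ACC}.

\begin{prop}\label{ring}
There are an integer $q$ and sets $Q_N$ of $q$ Taylor--Wiles places, with all exponents equal to $N$, having the following properties.
\begin{enumerate}
\item $Q_N$ consists of all places above two or more rational primes that split completely in $L$.
\item No non-zero class in $H^1(G_{L,S},\ad\rb(1))$ is trivial at all places above $Q_N$.
\item Let $S_\infty$ be $\Om[[\Z_\ell^{4q}]]$ with the framing variables adjoined. The limit of the $\widetilde R^\square_{Q_N}$ is
\[
\widetilde R_\infty=B[[x_1,\dots,x_{a+s},\,y_1,\dots,y_{b+s'}]]/(\mathsf Ax,\ \mathsf A'y).
\]
Here $x_i$ has weight $1$ and $y_i$ has weight $-1$. The ring $B$ is a power series ring over $R^{\rm loc}$, of weight zero and of dimension $\dim S_\infty-(2f-1)$. The matrices $\mathsf A$ and $\mathsf A'$ have $s$ and $s'$ rows, and their entries are distinct variables of $B$.
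\end{enumerate}
\end{prop}

\begin{proof}
All the primes we choose split completely in $L(\zeta_{\ell^N})$, and their Frobenius acts on $\bar r$ as a conjugate of $\sigma_2\sigma_3$. Their number will be bounded independently of $N$.

The element $\sigma_1$ is central in $\Gal(L(\rb,\rb^c,\psi,\zeta_{\ell^N})/L)$ and acts on $\ad\rb(1)$ by a non-trivial scalar. So this group has no cohomology in $\ad\rb(1)$. Each irreducible constituent of $\ad\rb$ has non-zero $\sigma_2$-coinvariants. The usual Chebotarev argument therefore gives (2), which persists when more primes are added.

\emph{The presentation.} For $v\mid\ell$ let $\cL_v$ be $H^1(G_v,W_+)$ if $v\notin J$ and $H^1(G_v,W_-)$ if $v\in J$. Impose no condition at $Q_N$, and the unramified condition elsewhere. Modulo the $N$th power of the maximal ideal, all local problems are unobstructed relative to $R^{\rm loc}$. So obstruction theory \cite[\S\S2.2--2.3]{CHT} presents $\widetilde R_{Q_N}^\square$ over $R^{\rm loc}$ to this order, with one relation for each element of a basis of $H^1_{\cL^\perp}(\mathfrak{gl}_4(1))$. Generators and relations may be taken homogeneous.

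By (2) there are no relations of weight zero. The Greenberg--Wiles formula gives $4q+1-4f$ generators of weight zero, which accounts for the dimension of $B$. It also gives
\[
h^1_\cL(W_+)-h^1_{\cL^\perp}(W_-(1))=4(f-j)-f=a,\qquad h^1_\cL(W_-)-h^1_{\cL^\perp}(W_+(1))=b .
\]
These four groups do not depend on $Q_N$. An element of weight $1$ is a linear form in the $x_i$ with coefficients of weight zero, and similarly in weight $-1$. So the relations have the shape $\mathsf Ax$, $\mathsf A'y$. It remains to add primes so that the entries of $\mathsf A$ and $\mathsf A'$ have independent linear terms relative to $R^{\rm loc}$; they can then be taken as variables.

\emph{The linear terms.} Let $\alpha$ and $\beta$ be cocycles for $H^1_\cL(W_\pm)$ and $H^1_{\cL^\perp}(W_\mp(1))$. Cup products are formed with the Lie bracket and the trace form. The class $\alpha\cup\beta\in H^2(G_{L^+},W_0(1))$ is locally trivial everywhere: above $\ell$ one factor vanishes, and elsewhere both are unramified. By Poitou--Tate duality, the group of such classes is dual to the group of everywhere locally trivial classes in $H^1(G_L,\ad\rb)$. The latter is zero, since the image of $\rb$ has cyclic Sylow $\ell$-subgroups. Hence $\alpha\cup\beta=d\theta$. Choose $S'\supset S$ so that these cochains $\theta$ factor through $G_{L^+,S'}$, for $\alpha,\beta$ running over bases.

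Let $\xi$ be a cocycle with values in $W_0$, locally trivial above $S'$ and ramified only at Taylor--Wiles places. Once these places are put in $Q_N$, it defines a relative tangent vector. The derivative along $\xi$ of the matrix entry indexed by $(\beta,\alpha)$ is the Poitou--Tate pairing of $\beta$ with the obstruction $\xi\cup\alpha$. Up to sign this is
\[
\langle\xi,\alpha,\beta\rangle=\sum_v\mathrm{inv}_v(\eta_v\cup\beta+\xi\cup\theta),
\]
where $\eta_v$ is the cochain with $d\eta_v=\xi\cup\alpha$ given by an allowed local lifting. Above $S'$ we have $\xi=du$ and may take $\eta_v=u\cup\alpha$. The term is then $d(u\cup\theta)$ and contributes nothing. Places where everything is unramified contribute nothing either. At a place where $\xi$ ramifies, $\alpha=du$ for a unique $u$, and we take $\eta_v=-\xi\cup u$. The contribution is the pairing of $\xi(\tau_v)$ with $(\theta-u\cup\beta)(\Frob_v)$, where $\tau_v$ is the tame generator determined by $\zeta_\ell$.

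\emph{The extra primes.} Let $G_1\subset G_L$ be the kernel of $\rb\times\rb^c\times\psi$, and let $\gamma,\gamma'\in G_1$. Let $\sigma\in G_{L(\zeta_{\ell^N})}$ act as a conjugate of $\sigma_2\sigma_3$, and let $t\in W_0^\sigma$. Choose places $v,v'$ with Frobenius elements $\sigma$ and $[\gamma,\gamma']\sigma$ in a sufficiently large finite quotient of $G_L$. Every cocycle for $H^1(G_{L^+,S'},W_0(1))$ takes the same value on these two elements. By Poitou--Tate duality there is therefore a cocycle $\xi$ as above, ramified only at $v,v'$, with $\xi(\tau_v)=-t$ and $\xi(\tau_{v'})=t$. The terms $u\cup\beta$ cancel. Computing $\theta([\gamma,\gamma'])$ from $d\theta=\alpha\cup\beta$ leaves
\begin{equation}\label{triple}
\pm\langle\xi,\alpha,\beta\rangle=\langle[t,\alpha(\gamma)],\beta(\gamma')\rangle-\langle[t,\alpha(\gamma')],\beta(\gamma)\rangle .
\end{equation}

We claim that these span all pairs of bilinear forms in $(\alpha,\beta)$, one for each sign. The module $W_+$ is semisimple, being a twist of $\rb\otimes\rb^c$ with $\ell\ge5$. Its endomorphism ring has dimension at most two, because $\ad^0\rb$ is absolutely irreducible. So it has one constituent, or two distinct ones. The elements $\sigma_1,\sigma_3$ distinguish the four modules $W_\pm,W_\pm(1)$, and $\sigma_3$ kills the cohomology of the finite image in each of them. Consequently, after passing to $k$-linear combinations of elements $\gamma$, we may prescribe freely the values at $\gamma$ of a basis of the Selmer groups of all the constituents. The same holds for $\gamma'$, and \eqref{triple} is bilinear in $(\gamma,\gamma')$. Finally the elements $t$ span $W_0=\mathfrak{gl}_2\times\mathfrak{gl}_2$. This algebra acts irreducibly on $W_\pm$ and its image contains the scalars, so it has a non-zero matrix coefficient between any two constituents. The claim follows, and a bounded number of pairs $v,v'$ completes the proof.
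\end{proof}

Let $R_\infty$ be the part of weight zero of $\widetilde R_\infty$. It is an $S_\infty$-algebra, and $R_\infty/\mathfrak a=R_\emptyset$, where $\mathfrak a$ is the augmentation ideal. Its reducible locus is $Z=\Spec B$, cut out by the $x_iy_{i'}$.

Suppose that $a,b\ge1$. Over any field, $\mathsf Ax=0$ defines an integral complete intersection: it is a vector bundle where $x\ne0$, and $x=0$ has codimension $a$. The same holds for $\mathsf A'y=0$. So the graded ring of $\widetilde R_\infty$, for the ideal of all its variables over $R^{\rm loc}$, is a domain. As $\Gm$ acts freely off $Z$, we conclude that
\begin{equation}\label{domain}
R_\infty\text{ is a domain, and }\dim R_\infty=\dim B+a+b-1=\dim S_\infty .
\end{equation}

\section{Ordinary cohomology of $U(2,2)$}\label{s:coh}

Let $\widetilde G/L^+$ be the unitary group of the skew-hermitian form $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$. Let $P=MU$ be its Siegel parabolic, with $M$ identified with $\GL_2/L$ by the lower right block. We take as level the Siegel parahoric above $\ell$, the pro-$q_0$ Iwahori subgroup above $q_0$, and the kernel of the map from the Iwahori subgroup to $\Delta_Q$ at $Q$. Elsewhere we take the special maximal compact subgroup that stabilizes the standard lattice. This level is neat.

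Let $\widetilde X_Q$ be the resulting locally symmetric space, of complex dimension $4f$. The induced levels give spaces $X_Q$, $Y_Q$ and $A_Q$ for $\GL_2$, $\PGL_2$ and $\GL_1$ over $L$, of real dimensions $4f-1$, $3f$ and $f-1$.

Let $V_n$ be the standard lattice in the representation with highest weight $(e_v,e_v,-e_v,-e_v)$ above $v$, where $e_v=|n_v-1|-1$. Let $\kappa=\prod_{w\mid v\mid\ell}(N_{L_w/\Q_\ell}\det)^{n_v}$, a character of $\GL_2(\Om_L\otimes\Z_\ell)$ that is trivial modulo $\ell$.

Our Hecke algebras contain the spherical operators at good places (split ones, for $\widetilde G$), and the operators of the diagonal torus at $Q$ and above $q_0$. For $\widetilde G$ we add the normalized operators $\mathsf U_v$ attached to $\diag(\ell,\ell,\ell^{-1},\ell^{-1})$ at $v\mid\ell$. Let $\m$ be the maximal ideal for $\GL_2$ or $\PGL_2$ attached to $\rb$ and our orderings. Let $\widetilde\m$ be the one attached to $\bar r$, our orderings, and the eigenvalues
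\begin{equation}\label{Uv}
\mathsf U_v=\psi(\Frob_\ell)^{\pm4[L_v^+:\Q_\ell]},
\end{equation}
with the minus sign exactly when $v\in J$. Put
\[
C_Q=\RG(\widetilde X_Q,V_n)_{\widetilde\m},\qquad H_Q=H^{4f}(C_Q),\qquad D_Q=\RG(X_Q,\kappa)_\m ,
\]
and let $\partial_Q$ be the analogue of $C_Q$ for the Borel--Serre boundary. The three complexes are perfect over $\Om[\Delta_Q]$.

We use Scholze's theorem \cite[\S5.4]{Sch} in the following form. Every system of Hecke eigenvalues in the mod $\ell$ cohomology of these spaces has an associated Galois representation. The Hecke algebra of $H^i(X_Q,k)_\m$ carries a lifting of $\rb$ modulo a nilpotent ideal, whose exponent is bounded in terms of $f$.

\begin{lemma}\label{kunneth}
We have $D_Q\cong\RG(Y_Q,\Om)_\m\otimes^{\mathbf L}\RG(A_Q,\kappa)_1$, where the subscript $1$ means localization at the trivial character. There is $m\ge1$ such that, for $1\le i'\le f-1$, the group $H^{i+i'}(D_Q)$ has the Hecke subquotient
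\[
H^i(Y_Q,\Om/\varpi^m)_\m\otimes H^{i'}(A_Q,\kappa)_1 .
\]
The second factor is free over $\Om/\varpi^m$, and its reduction is non-zero and free over $k[\pi_0A_Q]_1$.
\end{lemma}

\begin{proof}
The map $X_Q\to Y_Q\times A_Q$ is a quotient by a finite $2$-group of central translations, onto a union of components. These translations act trivially after localization at $\m$. The cohomology of the image consists of the invariants under simultaneous quadratic twists, and these twists permute the relevant maximal ideals freely. This gives the isomorphism.

Each component of $A_Q$ is a torus whose fundamental group has finite index in $\Om_L^\times$. On this group $\kappa$ is non-trivial, since $n$ is not constant. Let $m$ be maximal such that it is trivial modulo $\varpi^m$. The cohomology of the torus is then $(\Om/\varpi^m)[-1]$ tensored with an exterior algebra on $f-2$ generators of degree one. The rest is the K\"unneth formula.
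\end{proof}

\begin{prop}\label{boundary}
If $p$ is large enough, then for all $n$ and $Q$,
\[
\partial_Q\cong D_Q[-4j]\oplus D'_Q[-4(f-j)] .
\]
The Hecke algebra of $\widetilde G$ acts on $D_Q$ through the Satake map and the twist by $\psi$. The complex $D'_Q$ is isomorphic to $D_Q$, up to permuting and inverting the factors of $\Delta_Q$.
\end{prop}

\begin{proof}
We work modulo powers of $\varpi$. As $\bar r$ has no constituent of dimension one, Scholze's theorem shows that only the Siegel stratum contributes, and only through the ideals for $M$ attached to $\rb_1$ and $\rb_2$; compare \cite[Theorem 2.4.2]{ACC}. At infinite level, the cohomology of this stratum is parabolically induced from the cohomology $\pi$ of the spaces for $M$ \cite[\S4.1]{CN}.

At places of maximal level the Iwasawa decomposition leaves one term. At $Q$ and above $q_0$, the geometric lemma gives one term for each choice of two of the four characters. Their product must be $\det\rb_i$, and because of $\psi$ only one choice survives.

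At $\ell$, write $\Ord$ for the cohomology of the integral points of $U$, with the $\mathsf U_v$ inverted. By independence of weight and level, the ordinary part with coefficients in $V_n$ is the cohomology of $\GL_2(\Om_L\otimes\Z_\ell)$ in $\Ord(\Ind\pi)\otimes(V_n)_U$. The proof of this in \cite[\S2.2]{CN} uses only the Iwahori decomposition, and so applies whether or not $v$ splits. We filter $\Ind\pi$ by the cells of $P\backslash\widetilde G/P$, of which there are three at each $v$.

Consider a graded piece that involves the middle cell at $v$. First take coefficients in $k$, no twist by $\psi$, and maximal level away from $\ell$; for use in Section~\ref{s:min}, also allow Iwahori level above $T$. The Bruhat filtration induces a filtration on higher ordinary parts \cite[\S3.3]{Hau}, and these are admissible \cite[\S3.4]{Em}. So $\mathsf U_v$ has finitely many eigenvalues on our piece. The middle Weyl element takes $\diag(\ell,\ell,\ell^{-1},\ell^{-1})$ to an element of $M$ of determinant one, so twisting by $\psi\circ\det$ does not change these eigenvalues. We choose $p$ so that none of them has order $p$, for any of the three fields $L$. The piece then vanishes after localization at \eqref{Uv}. By Lemma~\ref{old} it still vanishes at Iwahori level at $Q$ and above $q_0$. By Nakayama's lemma it vanishes for all $\Delta_Q$ and modulo all powers of $\varpi$.

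The open cell at $v$ contributes $\pi$, conjugated by the long Weyl element, in degree zero. The closed cell contributes $\pi$ tensored with the top cohomology of $U(\Om_v)$, in degree $4[L_v^+:\Q_\ell]$; see \cite[\S3.3]{Hau} and \cite[\S2.3]{CN}. On these two pieces $\mathsf U_v$ acts by the central character of $\pi$ at $\ell$ and at $\ell^{-1}$, respectively. So for $\rb_1$, condition \eqref{Uv} selects the closed cell exactly at $J$. The coefficient character is $(N\det)^{-e_v}$ off $J$ and $(N\det)^{e_v+2}$ on $J$, which is $\kappa$. For $\rb_2$ the opposite cells are selected. The automorphism $g\mapsto{}^tg^{-c}$ and a twist by a power of $\epsilon\circ\det$ identify this second complex with the first.
\end{proof}

Choose a unit $u$ of $L$, congruent to $1$ above $q_0$, with $\kappa(u)\ne1$. As a central element it acts trivially on $X_Q$, so its image in $\Delta_Q$ acts on $D_Q$ by $\kappa(u)^{\pm1}$. Hence:
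\begin{equation}\label{unit}
H^*(\partial_Q)\text{ is killed by an element of $\Om[\Delta_Q]$ with non-zero augmentation independent of $Q$.}
\end{equation}

For $\tau\in\Gal(L/K)$ let $r^\tau$ be the conjugate of $r|_{G_L}$ by a fixed lift of $\tau$, and put $\cV=\bigotimes_\tau\wedge^2r^\tau$.

\begin{prop}\label{cusp}
\begin{enumerate}
\item $C_Q$ is represented by finite free $\Om[\Delta_Q]$-modules in degrees $\ge4f$, and its compactly supported analogue by such modules in degrees $\le4f$.
\item The Hecke algebra of $H_Q$ is a reduced quotient of $R_Q$, compatibly with the torus operators.
\item If a $\overline\Q_\ell$-point of $R_\emptyset$ is attached to a cuspidal representation of $\GL_4/L$, then its eigenspace in $H_\emptyset\otimes\overline\Q_\ell$ has dimension $6^f$. All points in the support of $H_\emptyset$ are of this kind.
\item The commutator subgroup of $G_L$ acts on $C_Q$, commuting with the Hecke operators. Each of its elements, acting on $H_Q$, is killed by its characteristic polynomial on $\cV$.
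\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Theorem 1.1]{CS}. Its hypotheses are that $L^+\ne\Q$, that $\bar r$ has length at most two, and that $\bar r$ is generic above some totally split prime. The primes of Proposition~\ref{ring} are such primes. In particular $H_Q$ is torsion-free and surjects onto $H^{4f}(\partial_Q)$.

By \eqref{unit}, $H_Q[1/\ell]$ is interior cohomology, so it comes from discrete automorphic representations $\widetilde\pi$. By \cite[\S2.5]{Mok}, each has a parameter built from conjugate self-dual cuspidal representations, compatible with the local packets at all places. If the parameter is a single cuspidal $\Pi$, then every member of its packet occurs once. Because of $\psi$, no twist of $\rb_i$ by a power of $\epsilon$ is conjugate self-dual up to such a twist. So the parameter is a cuspidal $\Pi$. It is tempered, and its Galois representation $r$ satisfies local-global compatibility at all finite places \cite[Theorem 2.1.1]{BLGGT}, \cite{Car}.

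We compare local conditions. At a place of maximal level, a representation with fixed vectors is a constituent of an unramified principal series. Thus the tempered packet has fixed vectors exactly when $\Pi_w$ is unramified, and they form a line. At $Q$ and above $q_0$ we have an irreducible principal series, and the chosen eigenspace of the torus is a line.

Let $v\mid\ell$. An ordinary vector gives a constituent $\sigma$ of the Jacquet module of $\widetilde\pi_v$ along $U$ whose central character has the least slope allowed by $V_n$. The semisimplified parameter of $\Pi_w$ is that of $\sigma\oplus\sigma^{c,\vee}$ \cite{Moe,Mok}. So the Newton and Hodge polygons of $r|_{G_w}$ meet at their midpoint. Weak admissibility gives a two-dimensional subrepresentation with weights $\{-e_v,1-e_v\}$, whose quotient has weights $\{e_v+2,e_v+3\}$; compare \cite[\S3.1]{CN}.

Conversely, suppose that there is such a subrepresentation. Then the Weil--Deligne representation splits according to slopes, and has no conjugate self-dual summand. So the packet is a single representation $\Ind\sigma$, and the ordinary part of its Jacquet module is $\sigma$. This $\sigma$ is spherical exactly when the graded pieces are crystalline. The eigenvalue of $\mathsf U_v$ is the product over $w\mid v$ of the determinants of the subrepresentations at $\Art(\ell)$. Hence \eqref{Uv} says that they reduce to $\rb_1$ off $J$ and to $\rb_2$ on $J$.

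To obtain type $(n,Q)$ we must also know that the crystalline pieces lie on the component $R_w$. For $L=F,F_1$ this is automatic, by uniqueness of finite flat models. For $L=F_2$ we add to the Hecke algebra the normalized spherical operators $T_w$ of $M$ at $w\mid\ell$, which act on the ordinary part, and localize so that the piece $\rho_{1,w}$ is ordinary exactly when $R_w$ is. This replaces $C_Q$ and $\partial_Q$ by direct summands. It preserves (1) and \eqref{unit}, which is all that we use about the boundary over $F_2$.

As in Lemma~\ref{gma}, $r$ is irreducible. Its polarization is symmetric \cite{BCsign}. Its stable lattices, up to homothety, form a segment. Duality reverses inclusions and exchanges $\rb_1$ and $\rb_2$, so it fixes this segment pointwise. After extending coefficients, an interior point gives a self-dual lattice with reduction $\bar r$. So $r$ is a lifting of type $(n,Q)$, and (2) follows from Lemma~\ref{gma}.

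For (3), the cuspidal representation is regular algebraic and conjugate self-dual, so it is a parameter for $\widetilde G$. We have seen that each finite place contributes a line. Each real place contributes six discrete series representations, each with one-dimensional cohomology in degree $4$.

For (4), $\widetilde X_Q$ is a union of components of a PEL Shimura variety \cite[Lemma 2.1.1]{CS}, and these components are defined over an abelian extension. At almost all primes split in $L$, the congruence relation \cite{Wed,DHKZ} says that Frobenius is killed by its characteristic polynomial on a twist of $\cV$ or of its dual. The twisting character is determined by the central character. By Chebotarev's theorem the same holds for all of $G_L$. On the commutator subgroup the twist is trivial and $\cV$ is self-dual.
\end{proof}

We deduce a local-global compatibility statement for torsion classes. Those in \cite{ACC,CN} require $\ell$ to split.

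\begin{prop}\label{lgc}
Let $L=F$, and let $\mathbb T$ be the Hecke algebra of $H^i(Y_Q,k)_\m\otimes k[\pi_0A_Q]_1$. There is an ideal $I$ with $I^\delta=0$, where $\delta$ depends only on $\ell$, such that $\mathbb T/I$ is a quotient of the ring of deformations of $\rb|_{G_F}$ that are unramified outside $\ell$ and $Q$ and lie on $R_w$ for $w\mid\ell$. This is compatible with the torus operators.
\end{prop}

\begin{proof}
Since $0\le i\le3f$, we can write $4f=i+i'+4j$ with $1\le i'\le4$ and $0\le j<f$. Choose $n$ with this value of $j$. The group $H^i(Y_Q,k)$ is an extension of two subquotients of $H^i(Y_Q,\Om/\varpi^m)$. So by Lemma~\ref{kunneth} and Propositions \ref{boundary} and \ref{cusp}, the ring $R_Q$ maps to $\mathbb T$ modulo an ideal of square zero. Let $I$ be the sum of this ideal and Scholze's, and let $\rho$ be his representation over $\mathbb T/I$.

The trace of $r$ maps to that of $\rho\psi\oplus(\rho\psi)^{c,\vee}\epsilon^{-3}$. By \cite[Proposition 1.5.1]{BC}, the reducibility ideal maps to zero and $\rho\psi$ is the first diagonal block of $r$. Now apply Lemma~\ref{gma}, noting that $\epsilon^{n_v}$ is trivial modulo $\ell$.
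\end{proof}

\section{Cusp forms of minimal level}\label{s:min}

At a Taylor--Wiles place, the localized cohomology at Iwahori level is isomorphic to that at maximal level; this is a statement about the Iwahori--Hecke algebra \cite[\S6.5]{ACC}. Thus $C_{Q_N}\otimes^{\mathbf L}_{\Om[\Delta_{Q_N}]}\Om\cong C_\emptyset$, and likewise for the other complexes. Adjoining the framing variables and taking the limit of minimal complexes, we obtain perfect $S_\infty$-complexes $C_\infty$, $\partial_\infty$ and $D_\infty$. Sequences of Hecke operators act on them.

Put $H=H^{4f}(C_\infty)$. It is the kernel of a map of free $S_\infty$-modules, so it is reflexive. By \eqref{unit} and Proposition~\ref{cusp}(1) there are elements $s_N\in\Om[\Delta_{Q_N}]$, with limit $s_\infty\notin\mathfrak a$, such that multiplication by $s_N$ on $C_{Q_N}$ factors through $H_{Q_N}[-4f]$. So a sequence of operators that kill the $H_{Q_N}$ kills $s_\infty H$, and hence $H$. Therefore the Hecke operators act on $H$ through an action of $R_\infty$. Also $H_{\mathfrak a}$ is free over $(S_\infty)_{\mathfrak a}$, with fibre $H_\emptyset[1/\ell]$.

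\begin{prop}\label{RT}
Suppose that $a,b\ge1$ and $H_\emptyset\ne0$. Then $R_\infty$ is finite over $S_\infty$, and $H$ is a torsion-free $R_\infty$-module of positive rank at most $6^f$. The ring $R_\emptyset$ is finite over $\Om$, and each of its $\overline\Q_\ell$-points is attached to a cuspidal representation of $\GL_4/L$.
\end{prop}

\begin{proof}
The module $H$ is non-zero and torsion-free over $S_\infty$. By \eqref{domain} it is therefore torsion-free, and so faithful, over $R_\infty$. This gives the finiteness statements, and shows that every $\overline\Q_\ell$-point of $R_\emptyset$ is in the support of $H_\emptyset$. The fibre of $H$ at such a point has dimension $6^f$ by Proposition~\ref{cusp}(3).
\end{proof}

From now on we fix a family $n$ for $F$ with $j=(\ell^2-1)/2$, and pull it back to $F_1$ and $F_2$. Over $F$ we then have $a=f+2$ and $b=f-2$, with $f=\ell^2$.

\begin{prop}\label{exists}
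For $L=F$ we have $H_\emptyset\ne0$.
\end{prop}

\begin{proof}
We begin over $F_1$, with a modified level. At each $v$ above $T$, take the Iwahori subgroup with the character $(\chi,\chi^{-1},\chi^2,\chi^{-2})$, where $\chi$ is a character of order $\ell$ of the residue field. These four characters are distinct. At each $w\mid\ell$ where $E$ has multiplicative reduction, replace $\GL_2(\Om_w)\subset M$ by $\Gamma_0(\ell^2)$, with the character $g\mapsto\chi_0(N_{L_w/\Q_\ell}(g_{11}/g_{22}))$, where $\chi_0$ is a character of $\Z_\ell^\times$ of order $\ell$. At such $w$ we also pass to the part where the operator $U_w$ of $M$ is invertible.

The computation in Proposition~\ref{boundary} is equivariant for $M$ at $\ell$, up to the long Weyl element. It shows that the boundary is still torsion, and that it has the modified complex $D_\emptyset[-4j]$ as a direct summand. Proposition~\ref{cusp}(1) and Lemma~\ref{kunneth} are unaffected.

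The new characters are trivial modulo $\varpi$. So the base change to $F_1$ of the newform of $E$ shows that $H^{2f}(Y_\emptyset,k)_\m\ne0$ at this level. The same then holds with the twisted coefficients modulo $\varpi^m$. Over $F_1$ we have $4f-4j=2f+i'$ with $i'=2[F_1:F]\le f-1$. By Lemma~\ref{kunneth} the boundary has cohomology in degree $4f$, and hence the torsion-free group $H^{4f}$ is non-zero.

As in Proposition~\ref{cusp}, we obtain a cuspidal $\Pi$ over $F_1$ whose Galois representation lifts $\bar r$. Above $T$ it is a principal series with tame inertial characters of order $\ell$. At a multiplicative place $w\mid\ell$, the representation attached to $\rho_{1,w}$ is an ordinary principal series with inertial characters $(\chi_0\circ N)^{\pm1}$. All these characters become unramified over $F_2$. So the base change of $\Pi$ to $F_2$ is of type $(n,\emptyset)$, and Propositions \ref{cusp}(3) and \ref{RT} apply over $F_2$.

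The restriction map $R_\emptyset(F_2)\to R_\emptyset(F)$ is finite. Indeed, at a prime above the maximal ideal of the source, all eigenvalues of $r$ are roots of unity, and the target is generated by traces. Thus $R_\emptyset(F)$ is finite over $\Om$. On the other hand \eqref{domain} gives $\dim R_\emptyset(F)\ge1$. So it has a $\overline\Q_\ell$-point. This point is automorphic and irreducible over $F_2$, and hence automorphic over $F$ by solvable descent \cite[Lemma 1.4]{BLGHT}. Apply Proposition~\ref{cusp}(3).
\end{proof}

\section{From cusp forms to the boundary}\label{s:bdry}

From now on $L=F$, so that $B$ is a power series ring over $\Om$.

\begin{thm}\label{free}
The complex $D_\infty$ has cohomology only in degree $3f-1$. This group is free of rank one over $B$, and sequences of Hecke operators give all of $B$.
\end{thm}

Let $\cR_e\subset\widetilde R_\infty$ be the part of weight $e$, and put $\cR=\bigoplus_e\cR_e$. This ring is a complete intersection. It is regular outside the loci $x=0$ and $y=0$, which have codimensions $a,b\ge4$. So it is normal, and its local ring at the maximal homogeneous ideal is factorial \cite[XI, 3.14]{SGA2}. By Nakayama's lemma its homogeneous divisorial ideals are principal. The ring $R_\infty=\cR_0$ is normal. Off $Z$ it is regular, and each $\cR_e$ is invertible there.

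The group $G^*=\prod_NG_F$ has a limit representation $r$ over $\cR$, and so acts on the corresponding $\cV$. By Proposition~\ref{cusp}(4) its commutator subgroup acts on $H$, and each element is killed there by its characteristic polynomial on $\cV$.

\begin{lemma}\label{dense}
Let $\mathfrak P$ be a prime of $R_\infty$ of height at most one. Modulo $\mathfrak P$, the image of $G^*$ under $(r^\tau)_\tau$ is Zariski dense in $\GL_4^f$.
\end{lemma}

\begin{proof}
As $\mathfrak P\notin Z$, the representation $r$ descends to the local ring at $\mathfrak P$, and it is absolutely irreducible modulo $\mathfrak P$ by the proof of Lemma~\ref{gma}.

Take a sequence of generators of inertia above one of the rational primes below $Q_N$. It acts on $(r^\tau)_\tau$ by a diagonalizable element whose $4f$ eigenvalues are part of a basis of the group $\Z_\ell^{4q}\subset S_\infty^\times$. A second rational prime gives a disjoint part of the basis. Multiplicative relations in both parts would generate an ideal of height two, while $\mathfrak P\cap S_\infty$ has height at most one by going-down. So for one of the two primes the eigenvalues are multiplicatively independent modulo $\mathfrak P$. The Zariski closure thus contains a maximal torus of $\GL_4^f$. Its identity component is generated by this torus and root subgroups, so it is enough to treat one factor.

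An irreducible subgroup of $\GL_4$ containing a maximal torus is either $\GL_4$ or imprimitive. In the second case $r$ is induced from a subgroup of index $2$ or $4$. By specialization so is $\bar r$, up to semisimplification. Index $2$ would make $\rb_1$ isomorphic to a quadratic twist of itself, contrary to Lemma~\ref{group}. Index $4$ would make the central element $\bar r(\sigma_3^{24})$ of the image a scalar, which it is not.
\end{proof}

\begin{lemma}\label{shape}
There is an integer $e$ such that $H\cong\bigoplus_{i=-f}^f\cR_{e+i}^{\mu_i}$, where $\sum\mu_it^i=(t+4+t^{-1})^f$.
\end{lemma}

\begin{proof}
Work first over an algebraic closure of the fraction field of $R_\infty$. Let $\mathcal H$ be the Zariski closure of $[G^*,G^*]$ in $\SL_4^f\times\GL(H)$. It surjects onto $\SL_4^f$ by Lemma~\ref{dense}. The polynomial relation holds on $\mathcal H$, so the kernel is unipotent and there is a Levi section. The relation also shows that all weights of $H$ for this section are weights of $\cV$. These form a single Weyl orbit, so every constituent of $H$ is $\cV$. As the rank is at most $6^f$, we get $H\cong\cV$, and the unipotent radical acts trivially. By Hilbert's Theorem~90 this isomorphism can be taken over the fraction field.

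At each prime of height one, $\cV$ is residually absolutely irreducible by Lemma~\ref{dense}, so its stable lattices are homothetic. Thus in codimension one, $H$ is a graded piece of $\cV$ multiplied by a divisorial ideal of $R_\infty$. Over $\cR$ this ideal becomes principal and homogeneous. Both $H$ and the $\cR_i$ are determined by their localizations in codimension one, so $H$ is isomorphic to a graded piece of $\cV$. Finally, a basis of $\wedge^2r$ has weights $1,0,0,0,0,-1$.
\end{proof}

\begin{lemma}\label{loccoh}
Consider $H^i_Z(\cR_e)$ in degrees $i\le2f-2$.
\begin{enumerate}
\item For $-a\le e\le b$ it vanishes, except that $H^a_Z(\cR_{-a})\cong B\cong H^b_Z(\cR_b)$.
\item At the generic point of $Z$ it is non-zero exactly when $i=a$ and $e\le-a$, or $i=b$ and $e\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $(x,y)$ has depth $a+b=2f$. So the Mayer--Vietoris sequence gives $H^i_Z(\cR)=H^i_{(x)}(\cR)\oplus H^i_{(y)}(\cR)$ in this range. We may compute before completing along $Z$. The first summand is then the cohomology of the Koszul complex of $(\mathsf Ax,\mathsf A'y)$ on
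\[
H^{a+s}_{(x)}(B[x,y])=(x_1\cdots x_{a+s})^{-1}B[x^{-1},y].
\]
The highest weight in this complex is $s-(a+s)=-a$. It occurs once, as a copy of $B$ in degree $a$. The second summand is symmetric, and (1) follows. At the generic point of $Z$ the two matrices have full rank. There $\cR$ becomes a polynomial ring in $a$ variables of weight $1$ and $b$ of weight $-1$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
By Proposition~\ref{lgc}, applied with all exponents, the Hecke algebra of $H^*(D_\infty/\varpi)$ is a quotient of $B/\varpi$ modulo nilpotents. So $D_\infty$ and $\partial_\infty$ are supported in codimension at least $2f-1$ in $\Spec S_\infty$. Let $\Sigma$ be the union of their supports and the image of $Z$.

By Proposition~\ref{cusp}(1), $C_\infty$ and $\partial_\infty$ have the same cohomology in degrees above $4f$. Moreover $C_\infty[4f]$ consists of free modules in degrees $\ge0$, so its local cohomology along $\Sigma$ vanishes in degrees below $2f-1$. The triangle $H\to C_\infty[4f]\to\tau_{\ge1}(C_\infty[4f])$ therefore gives
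\[
H^i_\Sigma(H)\cong H^{4f+i-1}(\partial_\infty)\qquad(2\le i\le2f-2).
\]
In this range we may replace $\Sigma$ by $Z$, since off $Z$ the module $H$ is locally free over a regular scheme. Put $h^t=H^{3f-1+t}(D_\infty)$. Proposition~\ref{boundary} yields
\begin{equation}\label{key}
H^i_Z(H)\cong h^{i-b}\oplus h^{i-a}\qquad(2\le i\le2f-2).
\end{equation}
This is Hecke equivariant on the first summand, and holds up to an automorphism of $S_\infty$ on the second.

Call a module \emph{large} if its support has codimension exactly $2f-1$. Recall that $a-b=4$ and $f\ge25$. Taking $i=a+4$ and $i=b-4$ in \eqref{key}, Lemma~\ref{loccoh}(2) shows that $h^4$ and $h^{-4}$ are not large. Hence $H^a_Z(H)$ and $H^b_Z(H)$ are each large exactly when $h^0$ is. With $e$ as in Lemma~\ref{shape}, the first is large exactly when $e-f\le-a$, that is $e\le-2$. The second is large exactly when $e+f\ge b$, that is $e\ge-2$. We conclude that $e=-2$.

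So the weights in $H$ run from $-a$ to $b$, and the two extremes occur once. By Lemma~\ref{loccoh}(1), the left side of \eqref{key} is $B$ for $i=a,b$ and is zero otherwise. It follows that $h^t=0$ for $0<|t|\le f$ and that $h^0\cong B$. For $t>f$ the group $h^t$ vanishes because $\dim X_Q=4f-1$. For $t<-f$ it vanishes because a complex of free modules in degrees $\ge0$ that is supported on $\Sigma$ has no cohomology below degree $2f-1$.
\end{proof}

\section{Descent to the imaginary quadratic field}\label{s:smith}

Let $\Gamma=\Gal(F/K)\cong(\Z/\ell)^2$. For a bounded complex $C$ of $k[\Gamma]$-modules, let $\Phi(C)$ be $H^*(\Gamma,C)$ with the Bocksteins of all non-zero elements of $H^1(\Gamma,\F_\ell)$ inverted. Then $\Phi(k)\ne0$. If $\Phi(C)=0$, then $\Phi(V\otimes C)=0$ for every finite-dimensional $V$, since $V$ is a successive extension of trivial modules.

Let $Q_0$ be the set of places of $F^+$ above $q_1q_2$. There are $4\ell$ places of $F$ above it. Let $Y$ be the space $Y_{Q_0}$ with exponents zero, that is, with Iwahori level at $Q_0$. The group $\Gamma$ acts on $Y$ and fixes $\m$.

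\begin{prop}\label{tate}
We have $\Phi(\RG(Y,k)_\m)\ne0$.
\end{prop}

\begin{proof}
Give $Q_0$ the exponents $N_0$, and patch the complexes $\RG(Y_{Q_N\cup Q_0},k)_\m$. The diamond groups for $\PGL_2$ are $(\Z/\ell^N)^{2q}$ and $\Delta_0=(\Z/\ell^{N_0})^{4\ell}$. We keep the action of $\Gamma$ by using minimal resolutions over their semidirect product with $\Gamma$, which is an $\ell$-group. Write $k[\Delta_0]=k[t_w]/(t_w^{\ell^{N_0}})$.

\emph{The patched module.} Modulo the $t_w$ we recover the limit of the $\RG(Y_{Q_N},k)_\m$. By Lemma~\ref{kunneth}, $D_\infty/\varpi$ is the completed tensor product of this limit, the limit for $A_{Q_N}$, and the ring of framing variables. Theorem~\ref{free} shows that each factor has cohomology in a single degree, which is free of rank one over a regular Hecke ring. For $A_{Q_N}$ the degree is $f-1$, and the ring has dimension $2q-(f-1)$ by Proposition~\ref{ring}(2). So for $Y_{Q_N}$ the degree is $2f$ and the dimension is $2q-f$.

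By Nakayama's lemma, the complex with level at $Q_0$ also has a single cohomology group $\cM$. This group is flat over $k[\Delta_0]$, and free of rank one over its Hecke ring $\mathbb T$. Hence
\[
\mathbb T\cong k[\Delta_0][[z_1,\dots,z_{2q-f}]].
\]

\emph{Linear coordinates.} Since $\ell^{N_0}>\delta$, an ideal of $\mathbb T$ whose $\delta$th power vanishes lies in $\m_{\mathbb T}^2$. So Proposition~\ref{lgc} embeds the tangent space of $\mathbb T$, equivariantly, in the Selmer group of $\ad^0\rb$ over $F$ with the flat condition at $\ell$ and no condition above $Q_N\cup Q_0$. Here $N$ lies in a set of the ultrafilter. The dual Selmer groups in this paragraph and the next vanish by Proposition~\ref{ring}(2). So this Selmer group has dimension $2q+4\ell-f$, and the embedding is bijective.

For $w$ above $Q_0$, choose a uniformizer $\varpi_w$ whose $\ell$th power lies in the completion of $K$, compatibly with $\Gamma$. Let $\phi_w\in\m_{\mathbb T}$ be the corresponding operator $U_w$ minus its residual eigenvalue. The stabilizer of $w$ multiplies $\varpi_w$ by $\ell$th roots of unity, and these are trivial in $\Delta_0$ because $q_i\equiv1\pmod{\ell^{N_0+1}}$. So $\Gamma$ permutes the $\phi_w$. The tangent space of $\mathbb T/(\phi_w)$ is the Selmer group in which the local characters at these $w$ vanish on $\varpi_w$. It has dimension $2q-f$. By inflation and restriction, its $\Gamma$-invariants form the analogous Selmer group over $K$, where the characters vanish on the norm of $\varpi_w$. That group has dimension $2q/f-1$.

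A $k[\Gamma]$-module whose dimension is $|\Gamma|=f$ times that of its invariants is free. So the cotangent space of $\mathbb T/(\phi_w)$ is free, and it lifts equivariantly to $\m_{\mathbb T}$. Adding the $\phi_w$, we obtain a $\Gamma$-stable subspace $V\subset\m_{\mathbb T}$ that maps isomorphically to $\m_{\mathbb T}/\m_{\mathbb T}^2$.

\emph{A trivial summand.} For $0\le i\le4\ell$ put $\cM_i=\cM/(t_w^{\ell^i})$, and let $\mathcal K_i=\Kos(V;\cM_i)$ be the Koszul complex, with its action of $\Gamma$. As a $k[[V]]$-module, $\cM_i$ is the quotient of $k[[V]]$ by the $\ell^i$th powers of $4\ell$ coordinates. So $H_*(\mathcal K_i)$ is an exterior algebra on $4\ell$ generators. The map $\mathcal K_{i+1}\to\mathcal K_i$ is bijective on $H_0=k$ and zero on higher homology.

A composite of $4\ell$ maps that vanish on homology, between complexes with homology in degrees $1,\dots,4\ell$, is zero in the derived category. Hence $\mathcal K_{4\ell}\to\mathcal K_0$ factors through $H_0(\mathcal K_{4\ell})=k$. So $k$ is a direct summand of $\mathcal K_0$ in the derived category of $k[\Gamma]$, and $\Phi(\mathcal K_0)\ne0$.

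Finally let $V'$ be the span of the $2q$ diamond variables above $Q_N$, which $\Gamma$ permutes freely. Then $\Kos(V';\cM_0)$ is $\RG(Y,k)_\m$, up to a shift. If $\Phi$ killed this complex, it would kill $\Kos(V\oplus V';\cM_0)$, which is filtered by its tensor products with the $\wedge^iV$. But $V'$ is free, so the map $V'\to\m_{\mathbb T}$ lifts equivariantly to $V\otimes\mathbb T$. A change of variables then gives $\Kos(V\oplus V';\cM_0)\cong\mathcal K_0\otimes\wedge^\bullet V'$, with zero differential on the second factor. This has $\mathcal K_0$ as a direct summand, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By the localization theorem \cite[\S4]{Qui}, restriction gives
\[
\Phi(\RG(Y,k))\cong H^*(Y^\Gamma,k)\otimes\Phi(k).
\]
Under this isomorphism a $\Gamma$-equivariant Hecke correspondence acts through its fixed locus, as in \cite[\S4]{TV}. Indeed the rest of the correspondence over $Y^\Gamma$ has no fixed points, so $\Phi$ kills it.

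We have $H^1(\Gamma,\PGL_2(F))=1$, since no non-split quaternion algebra is split by an extension of odd degree. As the level is neat, $Y^\Gamma$ is therefore the quotient by $\PGL_2(K)$ of the product of hyperbolic space and the local sets of fixed points. We describe these sets.

At a prime $\q\nmid q_0q_1q_2$ of $K$ we get the vertices of the tree of $K_\q$. The operator $\prod_{w\mid\q}T_w$ restricts to $T_\q$. For almost all $\q$ its eigenvalue at $\m$ is $a_\q(E)^f$, which equals $a_\q(E)$ in $\F_\ell$. Above $q_0$ we get the diagonal, and $\prod_wU_w$ restricts to $U_\q$.

At $\q\mid q_1q_2$ the ramification is tame, so the fixed tree is the tree of $K_\q$ with each edge divided into $\ell$ parts. Its oriented edges form $\ell$ orbits under $\PGL_2(K_\q)$, each with Iwahori stabilizer. The operator $\prod_wU_w^\ell$ restricts to $U_\q$ on each orbit.

Proposition~\ref{tate} now gives a non-zero eigenclass for $\PGL_2/K$ with $T_\q=a_\q(E)$ for almost all $\q$. The diamond operators above $q_0$ act trivially on it, so it has Iwahori level at the primes dividing $q_0q_1q_2$ and maximal level elsewhere. At each of these primes $U_\q=\lambda^f$, where $\lambda,\lambda'$ are the eigenvalues of $\rb(\Frob_\q)$. By the choice of the $q_i$ we have $\lambda'\ne N\q\cdot\lambda$. As $\lambda\lambda'=N\q$, this says that $\lambda^2\ne1$, and so $U_\q^2\ne1$. Lemma~\ref{old} therefore removes these primes from the level one at a time.

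Thus the eigenvalues $a_\q(E)$ occur in $H^*(Y_0(1),k)$. Since $\rb$ is absolutely irreducible, they do not occur in degrees $0$ or $3$, or in the boundary. By Poincar\'e duality they occur in degree $1$. They lie in $\F_\ell$, so they occur in $H^1(Y_0(1),\F_\ell)$.
\end{proof}

\end{document}
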